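\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Nb}{\overline{N}}

\begin{document}

\title{Vertices joined to at least two vertices of a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $n$-vertex graph with more than $n^2/4$ edges has an edge that lies in more than $n/6$ triangles. Erd\H{o}s and Faudree conjectured that such a graph also has a triangle $T$ for which $(1/2-o(1))n$ vertices are joined to at least two vertices of $T$, and Erd\H{o}s asked for the correct bound in case this is false. Ma and Tang recently disproved the conjecture, which left the optimal constant between $1/6$ and $2-\sqrt{5/2}\approx0.4189$.

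We prove that there is always a triangle with more than $2n/5$ such vertices, and we lower the upper bound to $(36-5\sqrt3)/66<0.4143$. This determines the constant to within $4\%$; its exact value remains open. The main ingredient is an upper bound on the degrees of the common neighbors of an edge, which we obtain by evaluating a quadratic form on a random weighted clique.
\end{abstract}

\section{Introduction}

By Mantel's theorem~\cite{Mantel}, a graph with $n$ vertices and more than $n^2/4$ edges contains a triangle. It is natural to ask how strongly some triangle has to be attached to the rest of the graph. Edwards~\cite{Edwards} and, independently, Khad\v{z}iivanov and Nikiforov~\cite{KN} proved that some edge of such a graph lies in more than $n/6$ triangles, and the constant $1/6$ cannot be improved. See~\cite{BN} for a proof, and~\cite{LLN} for the history and for recent spectral extensions.

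Erd\H{o}s and Faudree considered the three edges of a triangle together. For a triangle $T$, let $Y(T)$ be the set of vertices adjacent to at least two vertices of $T$. For $n\ge3$, let $h(n)$ be the largest integer such that every $n$-vertex graph with more than $n^2/4$ edges has a triangle $T$ with $|Y(T)|\ge h(n)$. Note that $Y(T)$ contains $T$; counting only the other vertices changes $h(n)$ by $3$.

\begin{conj}[Erd\H{o}s--Faudree~\cite{Erdos93}]\label{conj:EF}
$h(n)\ge(1/2-o(1))n$.
\end{conj}

Erd\H{o}s~\cite{Erdos93} also asked to determine $h(n)$ should the conjecture fail. This is Problem~1034 in~\cite{Bloom}. Ma and Tang~\cite{MaTang} found a counterexample of the following form.

\begin{construction}\label{cstn}
Take a disjoint union of cliques and an independent set $S$, and join every vertex of $S$ to every vertex of the cliques.
\end{construction}

Together with the result on edges in many triangles, it gives the following bounds, which are the best previous ones we are aware of.

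\begin{theorem}[\cite{Edwards,KN,MaTang}]
$n/6<h(n)\le\bigl(2-\sqrt{5/2}+o(1)\bigr)n$.
\end{theorem}

Our main result closes most of this gap.

\begin{theorem}\label{thm:main}
Every $n$-vertex graph with more than $n^2/4$ edges contains a triangle $T$ with $|Y(T)|>2n/5$.
\end{theorem}

We also observe that a suitable choice of the parameters in Construction~\ref{cstn} improves the upper bound.

\begin{theorem}\label{thm:upper}
$h(n)\le\frac{36-5\sqrt3}{66}\,n+O(1)$.
\end{theorem}

Hence $0.4n<h(n)<0.41424n$ for all large $n$. We have not been able to remove the remaining gap. Our last result shows that it shrinks to less than $0.00003n$ for a class of graphs that contains Construction~\ref{cstn}.

\begin{theorem}\label{thm:indep}
Let $G$ be an $n$-vertex graph with more than $n^2/4$ edges. If the non-neighbors of some vertex form an independent set, then $G$ contains a triangle $T$ with $|Y(T)|>(\sqrt2-1)n$.
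\end{theorem}

The difficulty in Theorem~\ref{thm:main} is that large degrees alone do not make $Y(T)$ large: three neighborhoods of size $n/2$ may pairwise intersect in the same set of size $n/4$. We show that this cannot happen for too many triangles on one edge $uv$. If all the sets $Y(T)$ are small, then a common neighbor of $u$ and $v$ of large degree has many neighbors outside $N(u)\cup N(v)$, and two adjacent common neighbors share few of these. To turn this information about adjacent pairs into a bound on the average degree, we average over weighted cliques. They come from the random greedy process familiar from the Caro--Wei bound~\cite{Caro,Wei} and from correlation clustering~\cite{ACN}. The theorem then reduces to an inequality about a single triangle, which we prove by hand.

The paper is structured as follows. Section~\ref{sec:prelim} sets up the notation and proves two auxiliary lemmas. In Section~\ref{sec:main}, we derive Theorem~\ref{thm:main} from the inequality for one triangle, and in Section~\ref{sec:triangle} we prove that inequality. Theorems~\ref{thm:upper} and~\ref{thm:indep} are proved in Section~\ref{sec:upper}, and Section~\ref{sec:remarks} discusses what remains open.

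\section{Notation and preliminaries}\label{sec:prelim}

Let $G$ be an $n$-vertex graph. The \emph{mass} of a set $A\subseteq V(G)$ is $\|A\|:=10|A|/n$, so the threshold $2n/5$ corresponds to mass $4$. For a real number $t$ we write $t^+:=\max\{t,0\}$. For a vertex $v$ with neighborhood $N(v)$, put
\[
d(v):=\|N(v)\|\qquad\text{and}\qquad a(v):=(d(v)-4)^+ .
\]
For an edge $uv$, let $C(uv):=N(u)\cap N(v)$ and $M(uv):=V(G)\setminus(N(u)\cup N(v))$, and denote the masses of these sets by $s(uv)$ and $m(uv)$, respectively. By inclusion-exclusion,
\begin{equation}\label{eq:sm}
s(uv)-m(uv)=d(u)+d(v)-10 .
\end{equation}
For $z\in C(uv)$, put $y(uv,z):=\|N(z)\cap M(uv)\|$. The set $Y(uvz)$ is the disjoint union of $C(uv)\setminus N(z)$ and $N(z)\setminus M(uv)$, and therefore
\begin{equation}\label{eq:Y}
\|Y(uvz)\|=\|C(uv)\setminus N(z)\|+d(z)-y(uv,z).
\end{equation}

\subsection{Random weighted cliques}

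For a vertex $z$ of a graph $H$, let $\Nb(z):=V(H)\setminus N_H(z)$. In particular, $z\in\Nb(z)$.

\begin{lem}\label{lem:clique}
Let $H$ be a graph with $\ell\ge1$ vertices. There is a random pair $(K,\pi)$, where $K$ is a clique of $H$ and $\pi$ is a probability distribution on $V(H)$ supported on $K$, such that $\E\,\pi(z)=1/\ell$ for every $z\in V(H)$, and every outcome satisfies
\begin{equation}\label{eq:clique}
\ell\,\pi(z)+\sum_{z'\in K\setminus\{z\}}\pi(z')\,|\Nb(z)\cap\Nb(z')|\le|\Nb(z)|\qquad\text{for all }z\in K .
\end{equation}
\end{lem}

\begin{proof}
For a clique $I$, let $r(I)$ be the number of vertices adjacent to all of $I$, so that $r(\emptyset)=\ell$. Start with the empty clique, and keep adding a uniformly random common neighbor until a maximal clique $K$ is reached. Let $\pi(z)$ be the conditional probability, given $K$, that $z$ was the first vertex added. Then $\E\,\pi(z)=1/\ell$.

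Fix $K$. For $I\subseteq K$, let $Z(I)$ be the probability that the process started from $I$ ends in $K$. On $K$, the weight $\pi(z)$ is proportional to $Z(\{z\})$, and
\begin{equation}\label{eq:rec}
r(I)Z(I)=\sum_{z\in K\setminus I}Z(I+z)\qquad\text{for all }I\subseteq K,
\end{equation}
where both sides vanish for $I=K$. We show by induction on $|K\setminus I|$ that
\begin{equation}\label{eq:Z}
Z(I+z)\le\bigl(r(I)-r(I+z)\bigr)Z(I)\qquad\text{for all }z\in K\setminus I .
\end{equation}
The number $\delta:=r(I)-r(I+z)$ counts the common neighbors of $I$ in $\Nb(z)$. Hence $r(I+z')-r(I+z'+z)\le\delta$ for every $z'\in K\setminus(I+z)$. Summing over these $z'$, of which there may be none, we get from~\eqref{eq:rec} and the induction hypothesis that
\[
r(I)Z(I+z)=\delta Z(I+z)+\sum_{z'}Z(I+z'+z)\le\delta Z(I+z)+\delta\sum_{z'}Z(I+z')=\delta\, r(I)Z(I).
\]
Since $r(I)>0$, this proves~\eqref{eq:Z}.

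Applying~\eqref{eq:rec} with $I=\{z\}$ and then~\eqref{eq:Z} with $I=\{z'\}$ gives
\[
\bigl(\ell-|\Nb(z)|\bigr)\pi(z)\le\sum_{z'\in K\setminus\{z\}}\bigl(|\Nb(z)|-|\Nb(z)\cap\Nb(z')|\bigr)\pi(z'),
\]
which rearranges to~\eqref{eq:clique}.
\end{proof}

\subsection{Auxiliary functions}

For $-4<a\le6$, write $d=a+4$ and define
\[
q(a):=\frac{(a-1)^2}{a+4},\qquad \chi(a):=2(a-1)-3q(a)=20-d-\frac{75}{d},\qquad p(a):=\frac{11}4-\chi(a).
\]
The function $q$ is convex with minimum $q(1)=0$. The function $\chi$ is concave, it increases on $(-4,4]$, and $\chi'\ge-1/4$ on its whole domain. We will use the values $\chi(0)=-11/4$, $\chi(1/2)=-7/6$, $\chi(2)=3/2$ and $\chi(3)=16/7$. For $a,P\ge0$, let
\[
\Phi(a,P):=\frac{(2\sqrt a+\sqrt P)^2}{a+4}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{4a}{y}+\frac Ps\ge\Phi(a,P)\qquad\text{whenever }y,s>0\text{ and }y+s\le a+4 .
\end{equation}

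\begin{lem}\label{lem:chi}
The following hold for $0\le a\le6$.
\begin{enumerate}
\item[(a)] $p(a)>0$, \ $4a-\chi(a)\ge\frac{11}4$, \ and \ $\chi(a)\le\frac{11a}{2(a+4)}$.
\item[(b)] $\frac{4a}{a+4}-\chi(a)>-0.64$, \ $\frac{4a}{a+4}-\frac12\chi(a)>0.55$, \ and \ $\frac{4a}{a+4}-\frac14\chi(a)>0.65$.
\item[(c)] $2a-\frac34\chi(a)>1.87$, \ $\frac53a-\frac12\chi(a)>1.36$, \ $\frac9{10}a-\chi(a)>0.27$, \ and \ $p(a)-\frac79\left(\frac72-a\right)>0$.
\item[(d)] If $0<a\le2$, then $\Phi\left(a,\frac52-\chi(a)\right)\ge\frac52-\frac{3q(a)}a$.
\end{enumerate}
\end{lem}

\begin{proof}
The three statements in~(a) follow, respectively, from $\chi\le20-10\sqrt3<11/4$, from concavity and $\chi'(0)<4$, and from $2a^2-13a+22>0$.

In terms of $d$, the seven left-hand sides in~(b) and~(c) are
\begin{gather*}
d+\frac{59}d-16,\qquad \frac d2+\frac{43}{2d}-6,\qquad \frac d4+\frac{11}{4d}-1,\\
\frac{11d}4+\frac{225}{4d}-23,\qquad \frac{13d}6+\frac{75}{2d}-\frac{50}3,\qquad \frac{19d}{10}+\frac{75}d-\frac{118}5,\qquad \frac{16d}9+\frac{75}d-\frac{277}{12},
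\end{gather*}
and each bound follows from the AM--GM inequality.

For~(d), let $g(a):=4\sqrt{a(5/2-\chi(a))}$. After multiplication by $a+4$, the inequality becomes
\begin{equation}\label{eq:d}
g(a)-\frac{a-1}2+3q(a)+\frac{3(a-1)^2}a\ge6 .
\end{equation}
The second derivative of $a(5/2-\chi(a))$ is $2-600/d^3$, so $g$ is concave on $[0,2]$. We have $g(0)=0$, $g(1/2)>5.41$, $g(1)>6.32$ and $g(2)>5.65$, and we bound $g$ from below by the chords between these points. For $a\le1/2$, the left-hand side of~\eqref{eq:d} is then at least $13.3a+3/a-5.5>6$. For $1/2\le a\le2$, it is at least $6.32-1.32|a-1|+2(a-1)^2>6$.
\end{proof}

\section{The lower bound --- proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section and the next one, $G$ is an $n$-vertex graph in which every triangle $T$ satisfies $\|Y(T)\|\le4$. Our aim is to show that $e(G)\le n^2/4$.

\subsection{Common neighbors of an edge}

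The following lemma is the main step of the proof.

\begin{lem}\label{lem:edge}
Every edge $uv$ of $G$ satisfies
\[
\frac{10}n\sum_{z\in C(uv)}\frac{4a(z)}{\max\{y(uv,z),s(uv)\}}\le m(uv).
\]
\end{lem}

\begin{proof}
We omit $uv$ from the notation and assume that $C\neq\emptyset$. For $z\in C$, put $\alpha(z):=\|C\setminus N(z)\|$ and $\sigma(z):=4-\|Y(uvz)\|\ge0$. By~\eqref{eq:Y},
\begin{equation}\label{eq:excess}
d(z)-4=y(z)-\alpha(z)-\sigma(z).
\end{equation}
For adjacent $z,z'\in C$, let
\[
Q(z,z'):=\|M\cap N(z)\cap N(z')\|\qquad\text{and}\qquad R(z,z'):=\|C\setminus(N(z)\cup N(z'))\| .
\]
Then
\[
\|Y(uzz')\|+\|Y(vzz')\|-\|Y(uvz)\|-\|Y(uvz')\|=2Q(z,z')-2R(z,z').
\]
Indeed, a vertex with $i$ neighbors in $\{u,v\}$ and $j$ neighbors in $\{z,z'\}$ is counted on the left with coefficient $2$ if $(i,j)=(0,2)$, with coefficient $-2$ if $(i,j)=(2,0)$, and with coefficient $0$ otherwise. As $uzz'$ and $vzz'$ are triangles, it follows that
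\begin{equation}\label{eq:pair}
Q(z,z')\le R(z,z')+\frac{\sigma(z)+\sigma(z')}2 .
\end{equation}

Let $(K,\pi)$ be given by Lemma~\ref{lem:clique} for $H=G[C]$. Multiplying~\eqref{eq:clique} by $10/n$ yields
\begin{equation}\label{eq:clique2}
s\,\pi(z)+\sum_{z'\in K\setminus\{z\}}\pi(z')R(z,z')\le\alpha(z)\qquad\text{for all }z\in K .
\end{equation}
Define $\omega(z):=\pi(z)\,s/\max\{y(z),s\}$ if $d(z)>4$, and $\omega(z):=0$ otherwise. Thus $\omega(z)\le\pi(z)$ and $\omega(z)y(z)\le s\,\pi(z)$. For $w\in M$, let $f(w)$ be the sum of $\omega(z)$ over the neighbors $z$ of $w$ in $K$. Then $\frac{10}n\sum_{w\in M}f(w)=\sum_{z\in K}\omega(z)y(z)$, while~\eqref{eq:pair} and~\eqref{eq:clique2} give
\begin{align*}
\frac{10}n\sum_{w\in M}f(w)^2
&=\sum_{z\in K}\omega(z)\Bigl(\omega(z)y(z)+\sum_{z'\in K\setminus\{z\}}\omega(z')Q(z,z')\Bigr)\\
&\le\sum_{z\in K}\omega(z)\Bigl(s\,\pi(z)+\sum_{z'\in K\setminus\{z\}}\pi(z')R(z,z')+\sigma(z)\Bigr)
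\le\sum_{z\in K}\omega(z)\bigl(\alpha(z)+\sigma(z)\bigr).
\end{align*}
We subtract and use~\eqref{eq:excess} together with $f-f^2\le1/4$ to obtain
\[
\sum_{z\in C}\pi(z)\,\frac{s\,a(z)}{\max\{y(z),s\}}\le\frac m4 .
\]
Since $s\cdot\E\,\pi(z)=s/|C|=10/n$, the lemma follows by taking expectations.
\end{proof}

\subsection{Averaging over triangles}

For an edge $uv$, let $P(uv):=-\chi(d(u)-4)-\chi(d(v)-4)$. For $z\in C(uv)$, define the \emph{score}
\[
\tau(uv,z):=\frac{4a(z)}{\max\{y(uv,z),s(uv)\}}+\frac{P(uv)}{s(uv)} .
\]
The next lemma is proved in Section~\ref{sec:triangle}.

\begin{lem}\label{lem:triangle}
Every triangle $uvz$ of $G$ satisfies $\tau(uv,z)+\tau(vz,u)+\tau(zu,v)\ge3$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an edge $uv$, put $X(uv):=2-5/d(u)-5/d(v)$. Every non-isolated vertex $v$ satisfies $|N(v)|\cdot5/d(v)=n/2$, so
\[
\sum_{uv\in E(G)}X(uv)\ge2e(G)-\frac{n^2}2 .
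\]
It suffices to show that the left-hand side is not positive.

If $uv$ lies in no triangle, then $d(u)+d(v)\le10$, and hence $X(uv)\le0$. Suppose that $uv$ lies in a triangle. The identity $\chi(d-4)=15(1-5/d)-(d-5)$ and~\eqref{eq:sm} give $15X(uv)=s(uv)-m(uv)-P(uv)$. Therefore, by Lemma~\ref{lem:edge},
\[
15X(uv)\le\frac{10}n\sum_{z\in C(uv)}\bigl(1-\tau(uv,z)\bigr).
\]
Sum this over all edges that lie in a triangle, and group the terms on the right by triangles. By Lemma~\ref{lem:triangle}, no triangle has a positive contribution. Thus $e(G)\le n^2/4$.
\end{proof}

\section{The scores of a triangle --- proof of Lemma~\ref{lem:triangle}}\label{sec:triangle}

Fix a triangle $T=v_1v_2v_3$. Whenever $\{i,j,k\}=\{1,2,3\}$, we write
\begin{gather*}
d_i=d(v_i),\qquad a_i=a(v_i),\qquad \chi_i=\chi(d_i-4),\qquad q_i=q(a_i),\\
s_i=s(v_jv_k),\qquad m_i=m(v_jv_k),\qquad P_i=-\chi_j-\chi_k,\qquad y_i=y(v_jv_k,v_i),\qquad \tau_i=\tau(v_jv_k,v_i).
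\end{gather*}
Note that $\chi_i\le\chi(a_i)$, with equality if $d_i\ge4$. We assume that $d_1\ge d_2\ge d_3$, and we put $\tau:=\tau_1+\tau_2+\tau_3$.

Let $r$ be the mass of $N(v_1)\cap N(v_2)\cap N(v_3)$. The Venn diagram of the three neighborhoods, together with $\|Y(T)\|\le4$, shows that
\begin{equation}\label{eq:venn}
0<s_i\le4,\qquad r\le s_i,\qquad s_i+s_j\le4+r,\qquad y_i\le m_i,\qquad y_i+s_j\le d_i,\qquad y_i+y_j\le10-d_k .
\end{equation}
Moreover, \eqref{eq:Y} gives
\begin{equation}\label{eq:ys}
y_i-s_i=d_i-\|Y(T)\|-r\ge d_i-4-r,
\end{equation}
and in particular $y_i\ge a_i$.

We call an index $i$ \emph{exposed} if $d_i>4$ and $y_i>s_i$. By~\eqref{eq:ys}, the exposed indices form an initial segment of $1,2,3$, and
\begin{equation}\label{eq:notexp}
a_i\le r\le s_3\qquad\text{if $i$ is not exposed.}
\end{equation}
If $i$ is exposed, then $m_i>s_i$. By~\eqref{eq:sm} and the definition of $\chi$, we thus have
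\begin{equation}\label{eq:exp}
d_j+d_k<10\quad\text{and}\quad P_i>3q(d_j-4)+3q(d_k-4)\ge0\qquad\text{if $i$ is exposed.}
\end{equation}
Let $t_i:=y_i$ if $i$ is exposed and $t_i:=s_i$ otherwise, and let $W_i:=4a_i+P_i$. Then
\[
\tau_i=\frac{4a_i}{t_i}+\frac{P_i}{s_i}\ge\frac{W_i}{t_i},
\]
with equality if $i$ is not exposed. Since $4a_i+\chi_i$ is an increasing function of $d_i$, we have $W_1\ge W_2\ge W_3$. The definition of $\chi$ and Lemma~\ref{lem:chi}(a) yield
\begin{equation}\label{eq:W}
4a_i-2\chi_i\ge4+6q_i,\qquad W_1+W_2+W_3\ge12,\qquad W_2+W_3\ge\tfrac{11}2-2\chi_1>0 .
\end{equation}
In particular, only $W_3$ can be negative. We treat the case $W_3\ge0$ first, and then split the case $W_3<0$ according to the number of exposed indices.

\subsection{Case 1 --- $W_3$ is non-negative}

Here $\tau_i\ge a_i+P_i/4$ if $i$ is not exposed, and $\tau_i\ge4a_i/y_i+P_i/4$ if $i$ is exposed.

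Suppose first that $y_i\le\max\{4,a_i+2\}$ for every exposed $i$. We have $a\ge1+\chi(a)/2$ for all $a$. For $a\ge2$, we also have $4a/(a+2)\ge1+\chi(a)/2$, because by Lemma~\ref{lem:chi}(a) this follows from $a^2+18a-32\ge0$. Hence $\tau_i\ge1+\chi_i/2+P_i/4$ for every $i$, and summing gives $\tau\ge3$.

Now suppose that some exposed $i$ has $y_i>\max\{4,a_i+2\}$. By~\eqref{eq:venn}, we have $s_j,s_k<2$ and $y_i\le d_i$. If $t_j,t_k\le2$, then Lemma~\ref{lem:chi}(b),(c) gives
\[
\tau\ge\frac{4a_i}{d_i}+\frac{P_i}4+\frac{W_j+W_k}2
=\Bigl(\frac{4a_i}{d_i}-\chi_i\Bigr)+\Bigl(2a_j-\frac34\chi_j\Bigr)+\Bigl(2a_k-\frac34\chi_k\Bigr)>-0.64+2\cdot1.87>3 .
\]
Otherwise, say $t_j>2$. Then $j$ is exposed and $y_j>2$. By~\eqref{eq:venn} we get $d_k<4$, so $\chi_k<-11/4$. As $\tau_k\ge0$, Lemma~\ref{lem:chi}(b) gives
\[
\tau\ge\frac{4a_i}{d_i}+\frac{P_i}4+\frac{4a_j}{d_j}+\frac{P_j}2
=\Bigl(\frac{4a_i}{d_i}-\frac{\chi_i}2\Bigr)+\Bigl(\frac{4a_j}{d_j}-\frac{\chi_j}4\Bigr)-\frac34\chi_k>0.55+0.65+2.06>3 .
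\]
This finishes Case~1.

\medskip

In the remaining cases, $\nu:=-W_3=\chi_1+\chi_2-4a_3$ is positive. Then $P_3<0$, so the index $3$ is not exposed. Writing $x:=s_3$, we have $\tau_3=-\nu/x$. Also $\chi_2>-\chi_1>-11/4$, and hence $d_1\ge d_2>4$. From~\eqref{eq:sm} and $m_3\ge y_3\ge a_3$, we obtain
\begin{equation}\label{eq:x0}
x\ge x_0:=a_1+a_2+a_3-2,\qquad\text{and}\qquad \nu=2x_0-6a_3-3q_1-3q_2 .
\end{equation}
In particular, $x_0>0$ and $a_1>1$.

\subsection{Case 2 --- $W_3$ is negative and no index is exposed}

By~\eqref{eq:notexp}, we have $a_1\le x\le4$. Therefore $\nu\le2\chi_1$, and Lemma~\ref{lem:chi}(a) gives $2\chi_1(x+4)\le11x$. By~\eqref{eq:venn}, $1/s_1+1/s_2\ge4/(x+4)$. Using~\eqref{eq:W} and $W_1\ge W_2>0$, we get
\[
\tau-3\ge W_2\Bigl(\frac1{s_1}+\frac1{s_2}-\frac12\Bigr)-\nu\Bigl(\frac1x-\frac14\Bigr)\ge\frac{4-x}{4x(x+4)}\bigl(2xW_2-\nu(x+4)\bigr).
\]
Again by~\eqref{eq:W}, we have $W_2\ge\nu+11/2-2\chi_1$, and so
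\[
2xW_2-\nu(x+4)\ge x(11-4\chi_1)-\nu(4-x)\ge11x-2\chi_1(x+4)\ge0 .
\]

\subsection{Case 3 --- $W_3$ is negative and one index is exposed}

The exposed index is $1$. Write $a:=a_1$, $p:=p(a_1)$ and $u:=\max\{s_2,x\}\le4$. By~\eqref{eq:venn}, $y_1+u\le a+4$. Since $\tau_2\ge W_2/u$, we have
\begin{equation}\label{eq:c31}
\tau\ge\frac{4a}{y_1}+\frac{P_1}4+\frac{W_2+W_3}u-\nu\Bigl(\frac1x-\frac1u\Bigr).
\end{equation}
By~\eqref{eq:W}, $W_2+W_3-2p\ge0$ and
\[
W_2+W_3-2p+P_1=(4a_2-2\chi_2)+(4a_3-2\chi_3)-\frac{11}2\ge\frac52+6q_3 .
\]
Hence~\eqref{eq:c31} implies
\begin{equation}\label{eq:c32}
\tau\ge\frac{4a}{y_1}+\frac{2p}u+\frac58-\Lambda,\qquad\text{where}\quad\Lambda:=\nu\Bigl(\frac1x-\frac14\Bigr)-\frac32q_3 .
\end{equation}

By~\eqref{eq:notexp} and~\eqref{eq:x0}, $a_2\le x-(a-2)^+$. As $\chi_2\le2a_2-2$, this gives
\begin{equation}\label{eq:xi}
\nu\le2x-2\xi-4a_3,\qquad\text{where}\quad\xi:=1-\frac{\chi_1}2+(a-2)^+ .
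\end{equation}
If $a\le2$, then $\xi\ge1/4$. If $a\ge2$, then $\xi=3q_1/2$, which increases with $a$ and equals $1/4$ at $a=2$ and $6/7$ at $a=3$.

\begin{claim}\label{cl:Lambda}
We have $\Lambda\le3/4$ if $a\le2$, \ $\Lambda\le0.955-1.23q_1$ if $2\le a\le3$, \ and $\Lambda\le1/4$ if $a\ge3$.
\end{claim}

\begin{proof}
For $\eta\ge0$, the AM--GM inequality gives
\[
(2x-2\eta)\Bigl(\frac1x-\frac14\Bigr)\le\lambda(\eta):=2+\frac\eta2-2\sqrt\eta .
\]
The tangent to $q$ at $0$ shows that $\frac32q_3\ge\frac38(1-\frac94a_3)^+$. So for $0\le\eta\le\xi$, inequality~\eqref{eq:xi} yields
\[
\Lambda\le(2x-2\eta-4a_3)\Bigl(\frac1x-\frac14\Bigr)-\frac38\Bigl(1-\frac94a_3\Bigr)^+\le\max\Bigl\{\lambda(\eta)-\frac38,\ \lambda\Bigl(\eta+\frac89\Bigr)\Bigr\},
\]
because the middle expression is largest at $a_3=0$ or at $a_3=4/9$. The maximum on the right is a convex function of $\eta$. It equals $3/4$ at $\eta=1/4$ and is less than $1/4$ at $\eta=6/7$, so between these points it is at most $0.75-0.82(\eta-0.25)$. The three bounds follow by taking $\eta=1/4$, $\eta=3q_1/2$ and $\eta=6/7$.
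\end{proof}

\begin{claim}
If $a\le3$, then $\tau\ge3$.
\end{claim}

\begin{proof}
Let $p_0:=\frac79(\frac72-a)$ and $J(a):=2p_0+4\sqrt{2ap_0}$. By~\eqref{eq:CS}, \eqref{eq:c32} and Lemma~\ref{lem:chi}(c),
\[
(a+4)(\tau-3)\ge4a+J(a)-\Bigl(\frac{19}8+\Lambda\Bigr)(a+4).
\]
The function $J$ is concave on $[1,3]$, with $J(1)>11.77$, $J(2)>10.97$ and $J(3)>6.88$. We apply Claim~\ref{cl:Lambda}. For $1\le a\le2$, the right-hand side is at least $4a+J(a)-\frac{25}8(a+4)$, which is concave and positive at both endpoints. For $a=2+z$ with $0\le z\le1$, it is at least
\[
4(2+z)+10.97-4.09z-3.33(6+z)+1.23(1+z)^2=0.22-0.96z+1.23z^2>0 .\qedhere
\]
\end{proof}

\begin{claim}
If $a\ge3$, then $\tau\ge3$.
\end{claim}

\begin{proof}
Suppose that $u\ge2$. Then $y_1\le a+2$, and by~\eqref{eq:c32} and Claim~\ref{cl:Lambda} it suffices to show that $\frac{4a}{a+2}+\frac p2\ge\frac{21}8$. For $a\ge4$, the first term alone is large enough. For $3\le a\le4$, we bound the convex function $p$ from below by its tangent $\frac{13}{28}-\frac{26}{49}(a-3)$. The resulting expression is concave in $a$ and exceeds $2.63$ at both $a=3$ and $a=4$.

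Suppose that $u\le2$. By~\eqref{eq:venn}, $y_1\le10-d_2<6$. As $x\le2$, inequality~\eqref{eq:xi} gives
\[
\nu\Bigl(\frac1x-\frac1u\Bigr)\le\Bigl(2x-\frac{12}7\Bigr)\Bigl(\frac1x-\frac12\Bigr)\le\frac{20}7-2\sqrt{\frac{12}7}<0.24 .
\]
Since $\chi'(3)<2/3$, we have $\frac23a-\chi_1\ge2-\frac{16}7>-0.29$. Now~\eqref{eq:c31} and Lemma~\ref{lem:chi}(c) yield
\[
\tau\ge\Bigl(\frac23a-\chi_1\Bigr)+\Bigl(2a_2-\frac34\chi_2\Bigr)+\Bigl(2a_3-\frac34\chi_3\Bigr)-0.24>-0.29+3.74-0.24>3 .\qedhere
\]
\end{proof}

\subsection{Case 4 --- $W_3$ is negative and two indices are exposed}

The exposed indices are $1$ and $2$. By~\eqref{eq:exp}, we have $P_1,P_2>0$ and $d_1+d_3<10$. In view of~\eqref{eq:x0}, it is enough to prove that $\tau_1+\tau_2\ge3+L$, where
\[
L:=\frac{\nu}{x_0}=2-\frac{6a_3+3q_1+3q_2}{x_0}\le2 .
\]
By~\eqref{eq:CS} and~\eqref{eq:venn},
\begin{equation}\label{eq:c4}
\tau_1+\tau_2=\Bigl(\frac{4a_1}{y_1}+\frac{P_2}{s_2}\Bigr)+\Bigl(\frac{4a_2}{y_2}+\frac{P_1}{s_1}\Bigr)\ge\Phi(a_1,P_2)+\Phi(a_2,P_1).
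\end{equation}
The following three claims cover all possibilities.

\begin{claim}
If $\chi_3>-5/2$, then $\tau_1+\tau_2\ge3+L$.
\end{claim}

\begin{proof}
As $\chi(0.069)<-5/2$, we have $a_3>0.069$. Hence $a_1<2$, and $y_1+y_2\le6$ by~\eqref{eq:venn}. From $\chi_2>-\chi_1>-3/2$ we get $a_2>1/3$, and $\nu>0$ implies $a_1+a_2>2$. Since $1\le a_1/a_2<6$, it follows that
\[
(\sqrt{a_1}+\sqrt{a_2})^2\ge\frac53(a_1+a_2)\ge\frac{a_1+a_2+8}3 .
\]
By this and the Cauchy--Schwarz inequality,
\[
(\sqrt{a_1}-\sqrt{a_2})^2\le\frac{3(a_1-a_2)^2}{a_1+a_2+8}\le3q_1+3q_2 .
\]
Therefore $(\sqrt{a_1}+\sqrt{a_2})^2\ge2a_1+2a_2-3q_1-3q_2=\nu+4a_3+4$. We also have $P_1+P_2=-\nu-4a_3-2\chi_3$. Using Cauchy--Schwarz once more, and then Lemma~\ref{lem:chi}(c), we obtain
\[
\tau_1+\tau_2\ge\frac{4(\sqrt{a_1}+\sqrt{a_2})^2}6+\frac{P_1+P_2}4\ge\frac83+\frac5{12}\nu+\Bigl(\frac53a_3-\frac{\chi_3}2\Bigr)>4.02+\frac5{12}\nu .
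\]
On the other hand, \eqref{eq:x0} gives $L\le2\nu/(\nu+6a_3)\le2\nu/(\nu+0.41)$. The claim follows because the quadratic polynomial $(1.02+\frac5{12}\nu)(\nu+0.41)-2\nu$ has negative discriminant.
\end{proof}

\begin{claim}
If $\chi_3\le-5/2$ and $a_1\le2$, then $\tau_1+\tau_2\ge3+L$.
\end{claim}

\begin{proof}
We have $a_1+a_3\le2$; for $a_3>0$ this follows from $d_1+d_3<10$. Hence $x_0\le a_2\le a_1$. By~\eqref{eq:c4} and Lemma~\ref{lem:chi}(d),
\[
\tau_1+\tau_2\ge5-\frac{3q_1}{a_1}-\frac{3q_2}{a_2}\ge5-\frac{3q_1+3q_2}{x_0}\ge3+L .\qedhere
\]
\end{proof}

\begin{claim}
If $a_1>2$, then $\tau_1+\tau_2\ge3+L$.
\end{claim}

\begin{proof}
Here $d_3<4$, so $a_3=0$ and $\chi_3<-11/4$. By~\eqref{eq:exp}, $P_2\ge3q(2)+3q(0)=5/4$. The function $\Phi(a,5/4)$ increases on $[0,6]$, and thus $\Phi(a_1,P_2)\ge\Phi(2,5/4)>2.59$. If $a_2\ge2$, then likewise $\Phi(a_2,P_1)>2.59$, and we are done by~\eqref{eq:c4}.

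Suppose that $1/2\le a_2\le2$. In this range $3q_2/a_2\le1/3$, so $\Phi(a_2,P_1)\ge13/6$ by Lemma~\ref{lem:chi}(d). Hence $\tau_1+\tau_2>4.75$. This suffices, since $x_0\le a_1$ and so $L\le2-3q_1/a_1\le7/4$.

Finally, suppose that $a_2\le1/2$. By Lemma~\ref{lem:chi}(b), the second bracket in~\eqref{eq:c4} is at least
\[
\frac{4a_2}{d_2}-\frac{\chi_2}4-\frac{\chi_3}4>0.65+\frac{11}{16},
\]
and thus $\tau_1+\tau_2>3.9$. Lemma~\ref{lem:chi}(c) gives $\chi_1-0.9a_1<-0.27$. The function $\chi(a)-0.9a$ increases on $[0,1/2]$, so $\chi_2-0.9a_2<-1.61$. Therefore $\nu<0.9(a_1+a_2-2)=0.9x_0$, that is, $L<0.9$.
\end{proof}

This completes the proof of Lemma~\ref{lem:triangle}, and hence of Theorem~\ref{thm:main}.

\section{Independent non-neighborhoods --- proofs of Theorems~\ref{thm:upper} and~\ref{thm:indep}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\kappa:=(6+\sqrt3)/66$, so that $6\kappa-33\kappa^2=1/4$. Put $k:=\lfloor\kappa n\rfloor-1=\kappa n-\theta$, where $1\le\theta<2$. Consider Construction~\ref{cstn} with six cliques of order $k$ and $|S|=n-6k$. Its number of edges is
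\[
6k(n-6k)+6\binom k2=\frac{n^2}4+\sqrt3\,\theta n-33\theta^2-3k,
\]
which exceeds $n^2/4$ for large $n$. Every triangle $T$ has at least two vertices in one of the cliques, say $K$, and so $Y(T)\subseteq K\cup S$. Hence $|Y(T)|\le n-5k=\frac{36-5\sqrt3}{66}n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $w$ be a vertex such that $S:=V(G)\setminus N(w)$ is independent, and let $B:=N(w)$. Let $h$ be the maximum of $|Y(T)|$ over the triangles of $G$, and put $t:=(h-|S|)^+$. For $v\in B$, let $b_v:=|N(v)\cap B|$ and $\mu_v:=|S\setminus N(v)|$.

If $vv'$ is an edge inside $B$, then $h\ge|Y(wvv')|\ge\max\{b_v,b_{v'}\}+|S|-\mu_v-\mu_{v'}$. Consequently,
\[
\frac{2\mu_v+t}{b_v}+\frac{2\mu_{v'}+t}{b_{v'}}\ge2 .
\]
Summing over the edges inside $B$ gives $2e(G[B])\le\sum_{v\in B}(2\mu_v+t)$. Since $S$ is independent,
\[
\frac{n^2}2<2e(G)=2|B||S|-2\sum_{v\in B}\mu_v+2e(G[B])\le|B|\,(2|S|+t).
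\]
This forces $t>0$. The right-hand side therefore equals $|B|(n+h-|B|)$, which is at most $(n+h)^2/4$. We conclude that $h>(\sqrt2-1)n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that
\[
\frac25\,n<h(n)\le\frac{36-5\sqrt3}{66}\,n+O(1),
\]
and we expect the upper bound to be the truth.

\begin{conj}
$h(n)=\left(\frac{36-5\sqrt3}{66}+o(1)\right)n$.
\end{conj}

By Theorem~\ref{thm:indep}, a construction with a constant below $\sqrt2-1$ would need an edge in the non-neighborhood of every vertex.

The proof of Lemma~\ref{lem:edge} works for any bound on $\|Y(T)\|$ in place of $4$, and the value $2/5$ enters through Lemma~\ref{lem:triangle}. That lemma holds with equality for three neighborhoods of mass $5$ that pairwise intersect in the same set of mass $4$. A better lower bound by this method would therefore require a different score.

\begin{thebibliography}{99}

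\bibitem{ACN}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
\emph{J. ACM}, 55(5), Article 23, 2008.

\bibitem{Bloom}
T.~F. Bloom.
Erd\H{o}s Problem \#1034.
\url{https://www.erdosproblems.com/1034}.

\bibitem{BN}
B.~Bollob\'as and V.~Nikiforov.
Books in graphs.
\emph{European J. Combin.}, 26:259--270, 2005.

\bibitem{Caro}
Y.~Caro.
New results on the independence number.
Technical report, Tel Aviv University, 1979.

\bibitem{Edwards}
C.~S. Edwards.
A lower bound for the largest number of triangles with a common edge.
Unpublished manuscript, 1977.\bibitem{Erdos93}
P.~Erd\H{o}s.
Some of my favorite solved and unsolved problems in graph theory.
\emph{Quaestiones Math.}, 16:333--350, 1993.

\bibitem{KN}
N.~Khad\v{z}iivanov and V.~Nikiforov.
Solution of a problem of P.~Erd\H{o}s about the maximum number of triangles with a common edge in a graph.
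\emph{C. R. Acad. Bulgare Sci.}, 32:1315--1318, 1979.

\bibitem{LLN}
Y.~Li, L.~Liu, and B.~Ning.
The spectral Erd\H{o}s book theorem: sharp bounds and stability.
arXiv:2609.20225, 2026.

\bibitem{MaTang}
J.~Ma and Q.~Tang.
Note on Erd\H{o}s Problem \#1034.
Manuscript, 2025; see~\cite{Bloom}.

\bibitem{Mantel}
W.~Mantel.
Problem 28.
\emph{Wiskundige Opgaven}, 10:60--61, 1907.

\bibitem{Wei}
V.~K. Wei.
A lower bound on the stability number of a simple graph.
Bell Laboratories Technical Memorandum 81-11217-9, 1981.

\end{thebibliography}

\end{document}
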